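\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}

\begin{document}

\title{The minimum number of long cycles in graphs of given order and size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ahrens proved in 1897 that a graph with $n$ vertices and $m$ edges has at least $m-n+1$ cycles. Erd\H{o}s and Gallai proved that it has a cycle of length at least $k$ when $m>(k-1)(n-1)/2$. We give a lower bound on the number of cycles of length at least $k$ which contains both theorems and is best possible for every $k\ge 3$ and every fixed average degree. It determines the minimum up to an additive constant when $m=O(n)$, and exactly under a divisibility condition. The bound is attained, for all $k$ at once, by the connected graphs whose blocks are taken from two consecutive terms of the sequence $K_2,K_3,K_4^-,K_4,K_5^-,K_5,\ldots$, where $K_d^-$ is $K_d$ with an edge deleted. In particular, every edge beyond the Erd\H{o}s--Gallai bound forces $(k-2)!$ cycles of length at least $k$, and this is sharp.
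\end{abstract}

\section{Introduction}

Graphs are finite and have no loops or multiple edges. We write $|G|$ and $e(G)$ for the order and size of a graph $G$, and $N(v)$ and $N[v]$ for the open and closed neighborhoods of a vertex $v$. The vertex $v$ is {\it dominating} if $N[v]=V(G)$. Let $K_d^-$ be the complete graph $K_d$ with one edge deleted. To {\it glue} disjoint graphs is to choose one vertex in each and identify the chosen vertices. For $|G|\ge2$, the {\it density} of $G$ is
$$\rho(G)=\frac{2e(G)}{|G|-1}.$$
Thus $\rho(K_d)=d$ and $\rho(K_{d+1}^-)=d+1-2/d$. For $k\ge 3$, let $\nu_k(G)$ be the number of cycles of length at least $k$ in $G$, and let $\nu_k(n,m)$ be the minimum of $\nu_k(G)$ over all graphs of order $n$ and size $m$. Note that $\nu_3(G)$ counts all cycles of $G$.

An Erd\H{o}s--Rademacher type problem asks how many members of a given family of subgraphs are forced by the order and size of a graph. Here the family consists of all cycles, or of all long cycles. The two classical results are the following, from~\cite{Ah} and~\cite{EG}.

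\begin{thm}[Ahrens, 1897]\label{THM:Ahrens}
$\nu_3(n,m)\ge m-n+1$.
\end{thm}

\begin{thm}[Erd\H{o}s and Gallai, 1959]\label{THM:EG}
If $k\ge3$ and $m>(k-1)(n-1)/2$, then $\nu_k(n,m)\ge1$.
\end{thm}

Theorem~\ref{THM:Ahrens} is sharp for $n-1\le m\le 3(n-1)/2$ but for no larger $m$, and Theorem~\ref{THM:EG} provides only one cycle. This leaves the following problem.

\begin{prob}\label{PROB:main}
Determine $\nu_k(n,m)$, and in particular the least possible number $\nu_3(n,m)$ of cycles, for graphs of a given average degree.
\end{prob}

Lower bounds on the number of cycles have been studied for cubic graphs by Barefoot, Clark and Entringer~\cite{BCE}, and Volkmann~\cite{Vo} gave a bound which is quadratic in the minimum degree. Tuza~\cite{Tu} showed that average degree at least $d\ge3$ forces $2^{d/2}$ cycles with distinct vertex sets. Kim, Liu, Sharifzadeh and Staden~\cite{KLSS} raised this to the optimal value, about $2^{d+1}$, for large $d$, and asked the analogue of Problem~\ref{PROB:main} for vertex sets of cycles. For paths and trees, the counting problem was studied by Erd\H{o}s and Simonovits~\cite{ES}, Mubayi and Verstra\"ete~\cite{MV} and Wilson~\cite{Wi}, and it was recently settled in~\cite{TT}; there, disjoint cliques are extremal. For Problem~\ref{PROB:main} we know of no earlier sharp bound beyond the range of Theorem~\ref{THM:Ahrens}, apart from the cases in which the minimum is zero.

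We solve Problem~\ref{PROB:main} up to an additive constant, for every $k$ and every average degree. Consider the sequence
\begin{equation}\label{EQN:seq}
K_2,\ K_3,\ K_4^-,\ K_4,\ K_5^-,\ K_5,\ K_6^-,\ K_6,\ \ldots,
\end{equation}
along which the density increases. Let $\varphi_k$ be the function on $[0,\infty)$ which vanishes on $[0,2]$, satisfies
$$\varphi_k(\rho(Q))=\frac{\nu_k(Q)}{|Q|-1}\quad\mbox{for every term $Q$ of (\ref{EQN:seq}),}$$
and is linear between the densities of consecutive terms.

\begin{thm}\label{THM:Main}
Let $k\ge3$, $n\ge2$, $0\le m\le\binom n2$ and $\rho=2m/(n-1)$.

(a) $\nu_k(n,m)\ge (n-1)\varphi_k(\rho)$.

(b) The bound in (a) is attained by every connected graph whose blocks are taken from two consecutive terms of (\ref{EQN:seq}). Moreover, whenever $n\ge\rho^2$,
$$\nu_k(n,m)\le (n-1)\varphi_k(\rho)+3(\lceil\rho\rceil+1)!.$$
\end{thm}

Hence $\nu_k(n,m)=(n-1)\varphi_k(\rho)+O(1)$ for $m=O(n)$. Since $\varphi_k(\rho)\ge(\lfloor\rho\rfloor-2)!/2$ for $\rho\ge k$, the bound is also asymptotically exact whenever $k\le\rho=o(n^{1/4})$. For $k=3$, the first four nonzero pieces of the bound are
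$$m-(n-1),\qquad 3m-4(n-1),\qquad 4m-\tfrac{17}{3}(n-1),\qquad \tfrac{38}{3}m-23(n-1),$$
the first being Theorem~\ref{THM:Ahrens}. The blocks $K_d^-$ cannot be left out. For instance, $\nu_3(10,15)=9$ is attained by three copies of $K_4^-$, while three triangles and one $K_4$ give $10$ cycles.

Just above the Erd\H{o}s--Gallai bound we obtain the exact minimum with no divisibility condition.

\begin{cor}\label{COR:EG}
For $k\ge3$,
$$\nu_k(n,m)\ge (k-2)!\left(m-\frac{(k-1)(n-1)}{2}\right),$$
and equality holds whenever $(k-1)(n-1)/2+k^3/4\le m\le k(n-1)/2-k^2/2$.
\end{cor}

Section 2 contains the estimates and lemmas that we need. Theorem~\ref{THM:Main} and Corollary~\ref{COR:EG} are proved in Section 3, and Section 4 describes what remains open.

\section{Preliminaries}

From now on $k\ge3$ is fixed, and a cycle is {\it long} if its length is at least $k$. We write:
\begin{flushleft}
- $\nu$ for $\nu_k$ and $\varphi$ for $\varphi_k$;\\
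- $(q)_j$ for $q(q-1)\cdots(q-j+1)$, and $y^+$ for $\max\{y,0\}$;\\
- $a_d$ for $\nu(K_d)$;\\
- $b_d$ for the number of long cycles of $K_d$ through a given edge;\\
- $\alpha_d$ for $a_d/d$, and $\beta_d$ for $\alpha_d-\alpha_{d-1}$;\\
- $\varepsilon_d$ for $2\varphi(d)/(d-2)$, where $d\ge3$;\\
- $p_j(H)$ for the number of paths of order $j\ge2$ in a graph $H$.
\end{flushleft}

Counting cycles in $K_d$ by their length gives the following identities.

\begin{fact}\label{FACT:clique}
For $d\ge2$,
$$a_d=\sum_{\ell\ge k}\frac{(d)_\ell}{2\ell},\qquad b_d=\sum_{\ell\ge k}(d-2)_{\ell-2},\qquad \beta_d=\frac12\sum_{\ell\ge k}\Big(1-\frac1\ell\Big)(d-2)_{\ell-2}.$$
A vertex of $K_d$ lies on $a_d-a_{d-1}=(d-1)b_d/2$ long cycles, and so
$$\varphi(d)=\frac{a_d}{d-1}=\frac{b_d}{2}+\alpha_{d-1}.$$
\end{fact}

We need three lemmas. The first is numerical.

\begin{lem}\label{LEM:num}
Let $d\ge2$.

(1) $\varphi(d)\le b_d\le 3(d-2)!$ and $0\le\beta_d\le (d-1)!/4$.

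(2) If $d\ge3$, then any two edges of $K_{d+1}$ lie together on at least $\varepsilon_d$ long cycles.

(3) The function $\varphi$ is convex and nondecreasing. Its slope immediately to the left of $d$ is $b_d/2$. For $d\ge3$, its slope on $[d,d+1-2/d]$ is $(b_{d+1}-\varepsilon_d)/2$.
\end{lem}

\begin{proof}
(1) First,
\begin{equation}\label{EQN:growth}
b_{d+1}\ge\sum_{\ell\ge k+1}(d-1)_{\ell-2}=(d-1)b_d.
\end{equation}
We show by induction that $a_d\le(d-1)b_d$, that is, $\varphi(d)\le b_d$. This holds for $d=2$. For $d\ge3$ we have $a_{d-1}\le(d-2)b_{d-1}\le b_d$, so $a_d\le b_d+(d-1)b_d/2\le(d-1)b_d$.

Next, $b_d\le (d-2)!\,S$, where $S=\sum_{i=0}^{d-3}1/i!<3$. For $d=2,3,4,5$ we have $S=0,1,2,5/2$, so $S\le d/2$ for all $d$. Hence
$$0\le\beta_d\le\frac{d-1}{2d}\,b_d\le\frac{(d-1)!}{4}.$$

(2) By (1), $\varepsilon_d\le 2b_d/(d-2)$. Also $\varepsilon_3=a_3=b_3$. Thus $\varepsilon_d\le b_d$ for all $d\ge3$. Two adjacent edges lie on $\sum_{\ell\ge k}(d-2)_{\ell-3}\ge b_d$ long cycles. Two disjoint edges lie on $2(\ell-3)(d-3)_{\ell-4}$ cycles of each length $\ell\ge4$, and hence on at least
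$$2\sum_{\ell\ge k+1}(d-3)_{\ell-4}=\frac{2b_d}{d-2}$$
long cycles.

(3) The slopes on $[0,2]$ and $[2,3]$ are $0=b_2/2$ and $a_3/2=b_3/2$. Let $d\ge3$. Since $\nu(K_{d+1}^-)=a_{d+1}-b_{d+1}$, the slope on $[d+1-2/d,d+1]$ is $b_{d+1}/2$. By Fact~\ref{FACT:clique}, the slope on $[d,d+1-2/d]$ is
$$\frac{a_{d+1}-b_{d+1}-d\varphi(d)}{d-2}=\frac{(d-2)b_{d+1}/2-\varphi(d)}{d-2}=\frac{b_{d+1}-\varepsilon_d}{2}.$$
By (\ref{EQN:growth}) and $0\le\varepsilon_d\le b_d$, we have $b_d\le b_{d+1}-\varepsilon_d\le b_{d+1}$. So the slopes are nonnegative and nondecreasing.
\end{proof}

For an edge $uv$ of $G$, let $G_{u\to v}$ be obtained by replacing the edge $ux$ with $vx$ for each $x\in N(u)\setminus N[v]$. This is the operation of Kelmans~\cite{Ke}, which Fan~\cite{Fa} used under the name of edge switching. It does not increase the circumference; see Gao and Hou~\cite{GH}. The cycles are rerouted below as in their proof, and we check that this rerouting is injective.

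\begin{lem}\label{LEM:shift}
If $uv\in E(G)$, then $\nu(G_{u\to v})\le\nu(G)$.
\end{lem}

\begin{proof}
Put $G'=G_{u\to v}$. With neighborhoods taken in $G$, let $X=N(u)\setminus N[v]$, $Y=N(v)\setminus N[u]$ and $Z=N(u)\cap N(v)$. In $G'$ the neighborhood of $u$ is $Z\cup\{v\}$. We map the cycles of $G'$ injectively to cycles of $G$ without decreasing their lengths.

A cycle with no edge from $v$ to $X$ is mapped to itself. Let $C$ be any other cycle of $G'$, and let $x\in X$ and $y$ be the neighbors of $v$ on $C$.

\medskip
\noindent{\bf Case 1.} $y\notin Y$.

Then $y\in X\cup Z\cup\{u\}$. Apply the transposition of $u$ and $v$ to $C$. The result is a cycle of $G$ with no edge from $v$ to $Y$, and the same transposition recovers $C$.

\medskip
\noindent{\bf Case 2.} $y\in Y$ and $u\notin V(C)$.

Replace the edge $xv$ by the path $xuv$. The result is a cycle of $G$ containing $vy$ and $uv$, and suppressing $u$ recovers $C$.

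\medskip
\noindent{\bf Case 3.} $y\in Y$ and $u\in V(C)$.

Write $C=vx\cdots zuz'\cdots yv$, where $z,z'\in Z$. Reversing the segment $x\cdots z$ gives the cycle $vz\cdots xuz'\cdots yv$ of $G$, which contains $vy$ but not $uv$. On it, $y$ is the only neighbor of $v$ in $Y$. So $C$ is recovered by reversing the interior of the $u$--$v$ segment which avoids $y$.

\medskip
In all three cases the image has an edge from $u$ to $X$, so it is not a cycle of $G'$. Images from different cases are distinguished by the edge $uv$ and the edges from $v$ to $Y$. Hence the map is injective.
\end{proof}

\noindent{\bf Remark.} The operation preserves order and size, and it increases the sum of the squared degrees by $2|X||Y|$. Choose, among the graphs attaining $\nu_k(n,m)$, one for which this sum is largest. Then $N[u]\subseteq N[v]$ or $N[v]\subseteq N[u]$ for every edge $uv$. This property passes to induced subgraphs, and in a connected graph with this property every vertex of maximum degree is dominating.

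\medskip
The last lemma counts paths. Part (1) is the path case of the tree-counting theorem of~\cite{TT}, in piecewise linear form. As in~\cite{TT}, we prescribe how many neighbors are skipped at each step. We do so with the zigzag paths of Perles (see~\cite{FJKMV}), because this also gives the refinement (2).

For a path $P$ of order $j$ in a graph $H$ of order $h$, list the vertices outside $P$ in any order as $z_1,\ldots,z_{h-j}$. Let $g_i$ be the number of neighbors of $z_i$ on $P$, and put
$$\theta(P)=\prod_{i=1}^{h-j}\Big(1-\frac{g_i}{j+i-1}\Big).$$

\begin{lem}\label{LEM:paths}
Let $H$ be a graph of order $h$, let $q\ge0$ be an integer, and write $2e(H)=qh+\sigma$.

(1) For $j\ge2$, we have $2p_j(H)\ge h(q)_{j-1}+\sigma\big((q+1)_{j-1}-(q)_{j-1}\big)$.

(2) If $q\ge1$, then, summing over the paths $P$ of $H$ of order at least $q+2$,
$$\sum_P\frac{(|P|-q-1)\,\theta(P)}{(|P|-1)!}\ge\frac\sigma2.$$
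\end{lem}

\begin{proof}
Place the vertices on a circle in a uniformly random cyclic order. A {\it state} is a triple $(x,y,I)$, where $xy\in E(H)$ and $I$ is one of the two open arcs with ends $x$ and $y$. There are $4e(H)$ states. Suppose that $y$ has at least $i$ neighbors in $I$, and let $z$ be the $i$th of them, counted from $x$. The {\it $i$th successor} of $(x,y,I)$ is $(y,z,I')$, where $I'$ is the part of $I$ between $z$ and $y$.

The $i$th successor map is injective, because $x$ is the $i$th neighbor of $y$ met on leaving $z$ away from $I'$. It is undefined on at most $2hi$ states, namely at most $i$ for each vertex $y$ and each direction around the circle.

A {\it chain of order $j$} is a sequence of states $(x_i,x_{i+1},I_i)$, $1\le i<j$, each a successor of the previous one. The arcs $I_i$ are nested, so $x_1\cdots x_j$ is a path whose vertices appear around the circle, in one of the two directions, as
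\begin{equation}\label{EQN:zigzag}
x_1,x_3,x_5,\ldots,x_6,x_4,x_2.
\end{equation}
Conversely, for $j\ge3$, a directed path in this position carries exactly one chain, and the position has probability $2/(j-1)!$. A directed edge always carries two chains. Hence, for $j\ge2$, the expected number of chains of order $j$ is $4p_j(H)/(j-1)!$.

\medskip
(1) Fix positive integers $i_1,\ldots,i_{j-2}$ with sum $s\le q$. By injectivity, at least $4e(H)-2hs=2h(q-s)+2\sigma$ chains take the $i_1$th, \ldots, $i_{j-2}$th successors in turn. There are $\binom q{j-2}$ such sequences, and the sum of $q-s$ over them is $\binom q{j-1}$. Therefore
$$\frac{4p_j(H)}{(j-1)!}\ge 2h\binom q{j-1}+2\sigma\binom q{j-2},$$
which is (1).

\medskip
(2) The first successor map is injective and shrinks arcs. So it partitions the states into at most $2h$ maximal chains of first successors, which we call {\it threads}. A thread $T$ of order $|T|$ has $|T|-1$ states. Hence
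\begin{equation}\label{EQN:threads}
\sum_T(|T|-q-1)^+\ge 4e(H)-2hq=2\sigma.
\end{equation}

Let $P=x_1\cdots x_j$, $j\ge3$, be in position (\ref{EQN:zigzag}). Its vertices cut the circle into $j$ gaps. For $1<i<j$, assign to $x_i$ the gap between $x_{i-1}$ and $x_{i+1}$. Assign to $x_1$ the gap between $x_1$ and $x_2$, and to $x_j$ the gap between $x_{j-1}$ and $x_j$. Distinct vertices receive distinct gaps. The chain on $P$ is a thread exactly when no $x_i$ has a neighbor in its own gap.

Given the cyclic order of $V(P)$, generate the whole order by inserting $z_1,z_2,\ldots$ in turn, each into a uniformly chosen arc between the vertices already placed. The vertex $z_i$ has $j+i-1$ arcs available, and at least $g_i$ of them lie in gaps assigned to its neighbors. So the conditional probability of a thread is at most $\theta(P)$. Counting both directions of $P$, the expected number of threads on $P$ is at most $4\theta(P)/(j-1)!$. Taking expectations in (\ref{EQN:threads}) gives (2).
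\end{proof}

\section{Proof of Theorem \ref{THM:Main}}

\centerline{\bf Proof of Theorem~\ref{THM:Main} (a)}
\medskip

Suppose that (a) fails, and take a pair $(n,m)$ for which it fails with $n$ as small as possible. Choose a graph $G$ attaining $\nu_k(n,m)$ as in the remark after Lemma~\ref{LEM:shift}. Then $\nu(G)<(n-1)\varphi(\rho)$, so $\rho>2$. Let $d\ge2$ be the integer with $d<\rho\le d+1$. Since $\rho\le n$, we have $n\ge d+1$.

By Lemma~\ref{LEM:num} (3), $\varphi$ has a supporting line $y\mapsto Ay-B$ at $\rho$. Here $A\ge0$ because $\varphi$ is nondecreasing, and $B\ge0$ because $\varphi(0)=0$. For a graph $F$, put
$$L(F)=2Ae(F)-B(|F|-1).$$
Then $\nu(G)<L(G)$, while $\nu(F)\ge L(F)$ whenever $1\le|F|<n$.

\begin{claim}\label{CLAIM:dom}
$G$ has two dominating vertices $u$ and $v$.
\end{claim}

If $G$ is not $2$-connected, it is the union of two graphs $G_1,G_2$ of smaller order with at most one common vertex. As $B\ge0$, this gives
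$$\nu(G)=\nu(G_1)+\nu(G_2)\ge L(G_1)+L(G_2)\ge L(G),$$
a contradiction. So $G$ is $2$-connected. By the remark after Lemma~\ref{LEM:shift}, $G$ has a dominating vertex $u$, and the connected graph $G-u$ has a dominating vertex $v$. This proves the claim.

\begin{claim}\label{CLAIM:sets}
For every nonempty $W\subseteq V(G)\setminus\{u,v\}$, more than $d|W|/2$ edges of $G$ have an end in $W$.
\end{claim}

Otherwise $\rho(G-W)>d$. Let $F=G-(W\cup\{u,v\})$ and $f=|F|$. Then $f\ge d-1$. Since $e(G-W)=e(F)+2f+1$, we also have
$$2e(F)>(d-4)f+(d-2).$$
For $1\le j\le d-2$, the graph $F$ has at least $(d-2)_j$ directed paths of order $j$. This is clear for $j=1$. For $j\ge2$, Lemma~\ref{LEM:paths} (1) with $q=d-4$ gives
$$2p_j(F)\ge f(d-4)_{j-1}+(d-2)\big((d-3)_{j-1}-(d-4)_{j-1}\big)\ge(d-2)_j.$$
A directed path $R$ in $F$ of order at least $k-2$ and a vertex $z\in W$ give the long cycle $uRvzu$, and these cycles are distinct. So at least $|W|b_d\ge|W|\varphi(d)$ long cycles meet $W$. On the other hand,
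$$L(G)-L(G-W)\le|W|(Ad-B)\le|W|\varphi(d).$$
Together with $\nu(G-W)\ge L(G-W)$, this yields $\nu(G)\ge L(G)$. The contradiction proves the claim.

\medskip
\noindent{\bf Case 1.} $n=d+1$.
\medskip

Here $G$ is $K_{d+1}$ with $j$ edges deleted, where $j<d/2$. For $j\le1$ we have $\nu(G)=(n-1)\varphi(\rho)$ by the definition of $\varphi$. So $j\ge2$. Deleting the first edge destroys $b_{d+1}$ long cycles. By Lemma~\ref{LEM:num} (2), each further deletion destroys at most $b_{d+1}-\varepsilon_d$. By Lemma~\ref{LEM:num} (3),
$$\nu(G)\ge a_{d+1}-b_{d+1}-(j-1)(b_{d+1}-\varepsilon_d)=d\,\varphi\Big(d+1-\frac{2j}{d}\Big)=(n-1)\varphi(\rho),$$
a contradiction.

\medskip
\noindent{\bf Case 2.} $n\ge d+2$.
\medskip

Put
$$H=G-u,\qquad h=n-1,\qquad r=h-d\ge1,\qquad \sigma=2m-dh.$$
Then $\sigma$ is an integer, $1\le\sigma\le h$, and $2e(H)=(d-2)h+\sigma$. Let
$$M=\frac{(h-\sigma)b_d+\sigma b_{d+1}}{2}.$$
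By convexity and Fact~\ref{FACT:clique},
\begin{equation}\label{EQN:upper}
\nu(G)<h\varphi(\rho)\le(h-\sigma)\varphi(d)+\sigma\varphi(d+1)=M+h\alpha_{d-1}+\sigma\beta_d.
\end{equation}
The cycles of length $j+1$ through $u$ correspond to the paths of order $j$ in $H$. Hence
\begin{equation}\label{EQN:split}
\nu(G)=\nu(H)+\sum_{j\ge k-1}p_j(H).
\end{equation}
Lemma~\ref{LEM:paths} (1) with $q=d-2$ gives
\begin{equation}\label{EQN:base}
p_j(H)\ge\frac{(h-\sigma)(d-2)_{j-1}+\sigma(d-1)_{j-1}}{2}.
\end{equation}
The right sides of (\ref{EQN:base}) for $j\ge k-1$ sum to $M$, and those for $j\ge d$ sum to $\sigma(d-1)!/2$.

\medskip
\noindent{\bf Subcase 2.1.} $k>d$.
\medskip

Now $\alpha_{d-1}=\beta_d=0$. So (\ref{EQN:upper}) says that $\nu(G)<M$, contrary to (\ref{EQN:split}) and (\ref{EQN:base}).

\medskip
\noindent{\bf Subcase 2.2.} $k\le d$.
\medskip

In particular $d\ge3$. Put
$$\eta=\frac{d-1}{2}+\frac{(r+1-\sigma)^+}{2\sigma}.$$
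We show that $\nu(H)$ falls short of the last two terms of (\ref{EQN:upper}) by at most $\sigma\eta(d-2)!/2$, and that the paths of order at least $d$ make up the difference.

\begin{claim}\label{CLAIM:loss}
$\nu(H)\ge h\alpha_{d-1}+\sigma\beta_d-\sigma\eta(d-2)!/2$.
\end{claim}

We have $2e(H)=(d-1)(h-1)-(r+1-\sigma)$. By the minimality of $n$, part (a) holds for $H$. Using the supporting line of slope $b_{d-1}/2$ at $d-1$, we get
$$\nu(H)\ge(h-1)\varphi(d-1)-(r+1-\sigma)b_{d-1}/2.$$
Let $\gamma=\alpha_{d-1}/(d-2)\ge0$. By Fact~\ref{FACT:clique}, $\varphi(d-1)=\alpha_{d-1}+\gamma$ and $b_{d-1}/2=\beta_{d-1}+\gamma$. Also $(h-1)\gamma=\alpha_{d-1}+(r+1)\gamma$. Therefore
$$\nu(H)\ge h\alpha_{d-1}+\sigma\gamma-(r+1-\sigma)\beta_{d-1}\ge h\alpha_{d-1}-(r+1-\sigma)^+\beta_{d-1}.$$
The claim follows, since Lemma~\ref{LEM:num} (1) gives
$$\sigma\beta_d+(r+1-\sigma)^+\beta_{d-1}\le\frac{\sigma(d-1)!+(r+1-\sigma)^+(d-2)!}{4}=\frac{\sigma\eta(d-2)!}{2}.$$

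\begin{claim}\label{CLAIM:eta}
We have $\eta\le(h-1)/2$ and $\eta\le h-3$. If $r\ge d-2$, then $\eta\le r$.
\end{claim}

As $\sigma\ge1$, we have $\eta\le(d-1+r)/2=(h-1)/2$. This is at most $r$ if $r\ge d-1$. If $r=d-2$, then $h=2d-2$ is even, so $\sigma=2m-dh$ is even. Thus $\sigma\ge2$ and
$$\eta\le\frac{d-1}{2}+\frac{d-3}{4}\le d-2=r.$$
Finally, $(h-1)/2\le h-3$ for $h\ge5$. The only other possibility is $h=4$, $d=3$, $r=1$, and then $\eta\le r=h-3$. This proves the claim.

\begin{claim}\label{CLAIM:weight}
Every path $P$ of $H$ of order $j\ge d$ satisfies
$$\frac{(j-d+1)\,\theta(P)}{(j-1)!}\le\frac{1}{(d-2)!\,(d-1+\eta)},$$
where $v$ is listed first in the definition of $\theta(P)$ if $v\notin V(P)$.
\end{claim}

If $v\notin V(P)$, then $g_1=j$ and $\theta(P)=0$. So let $v\in V(P)$. Then every $g_i$ is at least $1$. Put $s_i=g_1+\cdots+g_i\ge i$ and $s=s_{h-j}$, with $s_0=0$. We obtain
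\begin{equation}\label{EQN:theta}
\theta(P)\le\prod_{i=1}^{h-j}\Big(1-\frac{g_i}{j-1+s_i}\Big)=\prod_{i=1}^{h-j}\frac{j-1+s_{i-1}}{j-1+s_i}=\frac{j-1}{j-1+s}\le\frac{j-1}{h-1}.
\end{equation}

Suppose that $j\ge d+1$. The ratio $(j-d+1)/(j-2)!$ decreases with $j$ in this range. So the left side in the claim is at most $2/((d-1)!\,(h-1))$. This suffices, because Claim~\ref{CLAIM:eta} gives
$$\frac{(d-1)(h-1)}{2}=d-1+\frac{(d-1)(h-3)}{2}\ge d-1+\eta.$$

Now let $j=d$, so that $r$ vertices of $H$ lie outside $P$. We must show that $\theta(P)\le(d-1)/(d-1+\eta)$. By (\ref{EQN:theta}), this holds if $s\ge\eta$. For $r\ge d-2$ we have $s\ge r\ge\eta$, so assume that $r\le d-3$. Claim~\ref{CLAIM:sets}, applied to $W=V(H)\setminus V(P)$, gives $r+\binom r2+s>dr/2$, that is,
$$2s>r(d-1-r).$$
If $2\le r\le d-3$, then $2s>2(d-3)$, and hence $s\ge d-2\ge(h-1)/2\ge\eta$. If $r=1$, then $d\ge4$ and $s\ge\lceil(d-1)/2\rceil\ge2d/5$. Since $\eta\le d/2$,
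$$\theta(P)=1-\frac sd\le\frac35\le\frac{d-1}{d-1+d/2}\le\frac{d-1}{d-1+\eta}.$$
This proves the claim.

\medskip
By Claim~\ref{CLAIM:weight} and Lemma~\ref{LEM:paths} (2) with $q=d-2$,
$$\sum_{j\ge d}p_j(H)\ge\frac{\sigma(d-2)!\,(d-1+\eta)}{2}=\frac{\sigma(d-1)!}{2}+\frac{\sigma\eta(d-2)!}{2}.$$
Adding (\ref{EQN:base}) for $k-1\le j\le d-1$, we find that
$$\sum_{j\ge k-1}p_j(H)\ge M+\frac{\sigma\eta(d-2)!}{2}.$$
Now (\ref{EQN:split}) and Claim~\ref{CLAIM:loss} give $\nu(G)\ge M+h\alpha_{d-1}+\sigma\beta_d$, contrary to (\ref{EQN:upper}). Part (a) is proved. \qed

\bigskip
\centerline{\bf Proof of Theorem~\ref{THM:Main} (b)}
\medskip

Let $Q,Q'$ be consecutive terms of (\ref{EQN:seq}), and suppose that real numbers $y,y'\ge0$ satisfy
\begin{equation}\label{EQN:mix}
n-1=y(|Q|-1)+y'(|Q'|-1),\qquad m=y\,e(Q)+y'e(Q').
\end{equation}
Since $\varphi$ is linear between $\rho(Q)$ and $\rho(Q')$,
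\begin{equation}\label{EQN:value}
(n-1)\varphi(\rho)=y\,\nu(Q)+y'\nu(Q').
\end{equation}
For a connected graph $G$, each of $|G|-1$, $e(G)$ and $\nu(G)$ is additive over the blocks. This gives the first assertion.

For the second, a forest suffices if $\rho\le2$. So let $d<\rho\le d+1$ with $d\ge2$. Then (\ref{EQN:mix}) has a solution in which $Q$ and $Q'$ have order at most $d+1$. As $n\ge\rho^2$, we have $n-1\ge d(d-1)$. Choose integers $0\le z\le y$ and $0\le z'\le y'$, with $z+z'$ as large as possible, such that
$$w=n-1-z(|Q|-1)-z'(|Q'|-1)\ge d(d-1).$$
Then $w<d^2$. Indeed, if $w\ge d^2\ge2d$, then $y-z\ge1$ or $y'-z'\ge1$, and the corresponding integer could be increased.

Hence $w$ is a sum of $d-1$ terms equal to $d$ or $d+1$. Gluing $d-1$ corresponding copies of $K_{d+1}$ or $K_{d+2}$ gives a graph $F$ of order $w+1$ with at least $(d+1)w/2$ edges. By (\ref{EQN:mix}), the integer $m'=m-z\,e(Q)-z'e(Q')$ lies between $0$ and $(d+1)w/2$. Delete edges from $F$ until $m'$ remain, and glue the result to $z$ copies of $Q$ and $z'$ copies of $Q'$. The graph obtained has order $n$ and size $m$. By (\ref{EQN:value}), it has at most $(n-1)\varphi(\rho)+(d-1)a_{d+2}$ long cycles. Finally, Lemma~\ref{LEM:num} (1) gives
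$$(d-1)a_{d+2}\le3(d-1)(d+1)!\le3(d+2)!=3(\lceil\rho\rceil+1)!.$$
Part (b) is proved. \qed

\bigskip
\centerline{\bf Proof of Corollary~\ref{COR:EG}}
\medskip

We have $\varphi(k)=b_k/2=(k-2)!/2$. By Lemma~\ref{LEM:num} (3), $\varphi(\rho)\ge(k-2)!\,(\rho-k+1)/2$. The inequality now follows from Theorem~\ref{THM:Main} (a).

Let $m$ lie in the stated range and put $\sigma=2m-(k-1)(n-1)$, so that $k^3/2\le\sigma\le n-1-k^2$. Let $y$ be the least integer with $(k-1)y\ge\sigma$ and $y\equiv n-1\pmod{k-2}$. Then $(k-1)y<\sigma+k^2\le n-1$. Glue $y$ copies of $K_k$ and $(n-1-(k-1)y)/(k-2)$ copies of $K_{k-1}$. This graph has order $n$ and size $m+j$, where
$$0\le j=\frac{(k-1)y-\sigma}{2}<\frac{k^2}{2}\le y.$$
Delete one edge from each of $j$ copies of $K_k$. The number of long cycles left is $y(k-1)!/2-j(k-2)!=\sigma(k-2)!/2$, as required. \qed

\section{Concluding remarks}

The extremal graphs in Theorem~\ref{THM:Main} (b) do not depend on $k$. If $f$ is nonnegative and nondecreasing, then the sum of $f(|C|)$ over all cycles $C$ of $G$ is a nonnegative combination of the numbers $\nu_k(G)$. So these graphs minimize every such sum among graphs of their order and size, for example the total length of all cycles. No such statement holds for cycles of one fixed length, since there are graphs of any density with arbitrarily large girth.

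Theorem~\ref{THM:Main} does not give the exact value of $\nu_k(n,m)$ for every pair $(n,m)$. When $m=O(n)$, only a bounded term is undetermined. When $m$ is of order $n^2$, part (a) still holds, but there is room for only a bounded number of large blocks and our construction no longer matches it.

\begin{prob}
Determine $\nu_k(n,m)$ asymptotically when $m=cn^2$, where $0<c<1/2$ is fixed.
\end{prob}

\end{document}
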